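# How Many Instruments Does a Demand System Need? An Exact Order Condition under Symmetry and Few Common Shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** To learn how the demand for $n$ goods responds to their $n$ prices, a researcher is usually told to find $n$ instruments. She rarely has that many. She often does believe that price effects are symmetric, and that only a few unobserved shocks move both demand and supply. Neither belief lowers the required number of instruments on its own. We show that together they cap it at a level that does not depend on $n$. In a linear market model with $r$ common shocks and $j$ demand shifters, exactly $\min\{n,\max(r,\,2r+1-j)\}$ supply shifters are necessary and sufficient for the generic global identification of demand. In particular, if demand and supply shocks are uncorrelated, one instrument generically identifies every own- and cross-price effect, through an explicit formula. For uncorrelated shocks and no instruments, we then extend the one-good identified set of Leamer (1981) to any number of goods. The set is convex in suitable coordinates, and a semidefinite program decides whether it is empty. With two or more goods it can be empty, so the model is refutable from a single covariance matrix.

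> *"We might as reasonably dispute whether it is the upper or the under blade of a pair of scissors that cuts a piece of paper, as whether value is governed by utility or cost of production."*
> — Alfred Marshall, *Principles of Economics*

## 1 Introduction

Prices and quantities are set jointly, so their covariation reveals neither demand nor supply. The textbook remedy is to find one instrument for each endogenous price. With many goods this is a heavy requirement: every price enters every demand equation, and credible instruments are scarce (Gandhi and Nevo, 2021). Applied researchers usually respond by restricting the pattern of substitution, although that pattern is often what they set out to learn.

Two other kinds of information are commonly at hand. Optimization makes price effects symmetric on both sides of the market. And shocks to tastes and shocks to costs often have separate origins, apart from a few common causes such as the business cycle. We ask how many instruments are needed once this information is used. Our setting is the linear model

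$$q=-Bp+u \tag{1}$$
$$q=Cp+v \tag{2}$$

where $q$ and $p$ are the quantities and prices of $n$ goods, (1) is demand, and (2) is supply. The matrices $B$ and $C$ are symmetric and positive definite, and are otherwise unrestricted. The demand shocks $u$ may be arbitrarily correlated across goods, as may the supply shocks $v$. The covariance *between* $u$ and $v$ has rank at most $r$. We observe $k$ supply shifters and $j$ demand shifters, without knowing which goods they shift.

Our main result is that $B$ is generically identified if and only if

$$k\ \ge\ \min\{n,\ \max(r,\ 2r+1-j)\}. \tag{3}$$

Thus $2r+1$ cost shifters suffice however many goods there are. One is enough when there is no common shock, and three are enough when there is one. When (3) holds, identification is global and $B$ is a rational function of observed covariances. When it fails, $B$ is generically not even locally identified.

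With uncorrelated shocks, the only case that (3) leaves unidentified is that of no instruments at all. Leamer (1981) solved this case for one good: the identified set is an arc of a hyperbola, and it is never empty. We derive the sharp identified set for any $n$, for all but a null set of covariance matrices. We are not aware of an earlier solution to either problem.

This paper belongs to the literature on identifying simultaneous equations through covariance restrictions, which includes Koopmans et al. (1950), Rothenberg (1971) and Bekker and Pollock (1986). That work provides rank conditions, mostly local, that can be checked for a given specification. Closest to us are Hausman and Taylor (1983), who show that covariance restrictions turn the residuals of identified equations into instruments. We rely on their idea. In our setting no structural equation need be identified at the outset, and common shocks can invalidate the residuals. We show that symmetry starts a recursion that generates new residuals and also reveals which of them are valid.

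Our results also relate to other ways of economizing on instruments. Feenstra (1994) and Rigobon (2003) combine uncorrelated shocks with variances that differ across varieties or regimes. We use a single covariance matrix. MacKay and Miller (2025) identify a price parameter from a covariance restriction under a specified model of competition. We recover a full matrix and leave conduct unspecified. Zoutman et al. (2018) obtain both slopes for one good from one tax rate, and Haddad et al. (2025) restrict substitution among assets to depend on observables. For nonparametric demand, Borusyak et al. (2026) show that price counterfactuals can be identified from $n$ price instruments, in place of the $2n$ instruments of Berry and Haile (2014). Those two papers allow far more general demand than we do, but their requirements grow with $n$.

Our tools come from symplectic linear algebra. We use the normal form of Williamson (1936). Subspaces that are Lagrangian for two skew forms are studied by Kozlov (2024), who describes them as invariant Lagrangian subspaces and decomposes them by eigenvalue. The isotropy of the Krylov spaces that we use appears in Mehrmann and Watkins (2001), and is a linear version of the recursion of Magri (1978). Apart from Williamson's theorem and textbook facts, we prove everything that we need.

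Section 2 derives the rank and order conditions. Section 3 treats uncorrelated shocks without instruments, and Section 4 adds interval restrictions, imperfect instruments and estimation. Section 5 works through two examples and Section 6 concludes. Proofs are collected in the Appendix.

## 2 The Identified Set

We proceed in three steps. First, we represent demand and supply as two subspaces of $\mathbb R^{2n}$. Second, we use the data to build a linear map that sends the demand subspace into itself. Third, we apply this map repeatedly to the few vectors that the instruments provide.

### 2.1 Model and Assumptions

Let $x=(q',p')'$. Let $z\in\mathbb R^k$ collect the supply shifters and $w\in\mathbb R^j$ the demand shifters. Their effects are included in $v$ and $u$ respectively. Constants and exogenous controls have been projected out.

**Assumption 1 (Model).** *We observe $(x,z,w)$, which has finite second moments and satisfies (1)–(2), where*

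*(i) $B$ and $C$ are symmetric and positive definite;*

*(ii) the covariance matrix of $(u,v)$ is positive definite;*

*(iii) $\operatorname{Cov}(u,z)=0$ and $\operatorname{Cov}(v,w)=0$.*

Part (i) is Slutsky symmetry together with the laws of demand and supply. It holds when price-taking buyers and sellers maximize strictly concave quadratic objectives that are quasilinear in money. It also covers standard oligopoly models with constant marginal costs $c$. If $O$ is the ownership matrix and $\circ$ is the entrywise product, the first-order conditions read $q=C(p-c)$. Here $C=O\circ B$ under Bertrand competition and $C=(O\circ B^{-1})^{-1}$ under Cournot competition. The researcher need not know which model applies.

**Assumption 2 (Common Shocks).** *The matrix $E\equiv\operatorname{Cov}(u,v)$ has rank at most $r$, where $0\le r\le n$.*

Assumption 2 holds if $u$ and $v$ are uncorrelated after projecting out $r$ unobserved variables. The loadings on these variables are unrestricted. When $r=n$ the assumption is vacuous.

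The *identified set* $\Theta$ consists of all pairs $(B,C)$ for which $u=q+Bp$ and $v=q-Cp$ satisfy Assumptions 1–2. Every such pair reproduces the observed random variables, so $\Theta$ is sharp. It depends on the data only through $\Sigma\equiv\operatorname{Var}(x)$, $\operatorname{Cov}(x,z)$ and $\operatorname{Cov}(x,w)$. We assume throughout that $\Sigma$ is positive definite. We call $B$ *point identified* if all pairs in $\Theta$ share it. We call it *locally unidentified* if every neighborhood of the true pair contains an element of $\Theta$ with a different demand matrix.

Write $\Omega_u=\operatorname{Var}(u)$, $\Omega_v=\operatorname{Var}(v)$, $\Gamma_z=\operatorname{Cov}(v,z)$ and $\Gamma_w=\operatorname{Cov}(u,w)$, and factor $E=FG'$ with $F,G\in\mathbb R^{n\times r}$. The structural parameter $(B,C,\Omega_u,\Omega_v,F,G,\Gamma_z,\Gamma_w)$ ranges over an open subset of a Euclidean space. The matrices $\Gamma_z$ and $\Gamma_w$ vary freely, since we do not restrict the variances of the instruments. "Generic" and "almost every" refer to Lebesgue measure on this set.

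### 2.2 A Symplectic Parameterization

Define

$$J=\begin{bmatrix}0&I\\-I&0\end{bmatrix},\qquad \omega(a,b)=a'Jb .$$

For a subspace $\mathcal U\subseteq\mathbb R^{2n}$, let $\mathcal U^\perp=\{b:\omega(a,b)=0\text{ for all }a\in\mathcal U\}$. This space has dimension $2n-\dim\mathcal U$. The subspace $\mathcal U$ is *isotropic* if $\mathcal U\subseteq\mathcal U^\perp$ and *Lagrangian* if $\mathcal U=\mathcal U^\perp$. If $\omega$ is nondegenerate on a space of dimension $2m$, its isotropic subspaces have dimension at most $m$. We write $\operatorname{col}$ for the column space of a matrix.

For $y\in\mathbb R^n$, let

$$d(y)=\begin{bmatrix}y\\By\end{bmatrix},\qquad s(y)=\begin{bmatrix}y\\-Cy\end{bmatrix},$$

so that $d(y)'x=y'u$ and $s(y)'x=y'v$. We apply $d$ and $s$ to matrices column by column. Their ranges are the *demand space* $\mathcal D$ and the *supply space* $\mathcal S$. Symmetry of $B$ and $C$ says exactly that $\mathcal D$ and $\mathcal S$ are Lagrangian. With $M\equiv B+C$, we also have

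$$\omega\big(d(y),s(\tilde y)\big)=-y'M\tilde y,\qquad \mathbb R^{2n}=\mathcal D\oplus\mathcal S. \tag{4}$$

We summarize the data by

$$A=J\Sigma,\qquad Z=J\operatorname{Cov}(x,z),\qquad W=J\operatorname{Cov}(x,w).$$

The matrix $A$ is invertible and satisfies

$$\omega(Aa,b)=a'\Sigma b=-\omega(a,Ab). \tag{5}$$

**Lemma 1.** *A pair of symmetric positive definite matrices $(B,C)$ belongs to $\Theta$ if and only if*

$$\operatorname{col}Z\subseteq\mathcal D,\qquad \operatorname{col}W\subseteq\mathcal S,\qquad \dim(A\mathcal D\cap\mathcal S)\ge n-r .$$

*In that case $Z=-d(M^{-1}\Gamma_z)$, $W=s(M^{-1}\Gamma_w)$, and*

$$A\,d(y)=s(M^{-1}\Omega_uy)-d(M^{-1}E'y),\qquad A\,s(y)=s(M^{-1}Ey)-d(M^{-1}\Omega_vy). \tag{6}$$

Lemma 1 explains why one instrument can be enough. Suppose that $r=0$ and $k=1$. The instrument reveals how demand responds to one direction of price change. By symmetry, it therefore reveals all the coefficients of one linear combination of the demand equations. The residual of this combination, $Z'x$, is a pure demand shock and hence a valid instrument for supply. It reveals one combination $AZ\in\mathcal S$ of the supply equations, whose residual is a *new* instrument for demand. Continuing in this way gives vectors $Z,A^2Z,A^4Z,\dots$, all of which lie in $\mathcal D$.

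When $r>0$ these residuals are contaminated by the common shocks. The next step removes the contamination.

### 2.3 Rank and Order Conditions

Define the observable $2n\times(k+j)$ matrix $H=[AZ,\ W]$.

**Proposition 1.** *Under Assumptions 1–2, $\operatorname{rank}(H'JH)\le 2r$.*

Suppose that this bound is attained. A skew-symmetric matrix of rank $2r$ has a nonsingular principal submatrix of order $2r$. We can therefore select $2r$ columns $H_1$ of $H$ such that $H_1'JH_1$ is nonsingular. Define

$$\Pi=I-H_1(H_1'JH_1)^{-1}H_1'J,\qquad T=A\Pi A,$$

$$K_0=[Z,\ A\Pi W],\qquad K=[K_0,\ TK_0,\ \dots,\ T^{n-1}K_0],$$

with $\Pi=I$ when $r=0$. All of these matrices are functions of the observed covariances. Let $K_1$ and $K_2$ denote the first and last $n$ rows of $K$.

**Theorem 1 (Rank Condition).** *Suppose that Assumptions 1–2 hold and that $\operatorname{rank}(H'JH)=2r$.*

*(i) Every $(B,C)\in\Theta$ satisfies $K_2=BK_1$. If $\operatorname{rank}K=n$, then $B$ is point identified and*

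$$B=K_2K_1'(K_1K_1')^{-1}. \tag{7}$$

*(ii) If $\operatorname{rank}K<n$, then $B$ is locally unidentified, provided that*

$$\dim(A\mathcal D+\operatorname{col}W)=n+\min(j,r). \tag{8}$$

*Condition (8) holds automatically if $j=0$ or $r=0$.*

For $r=j=0$ and $k=1$, equation (6) gives the rank condition a structural form. It requires that $M^{-1}\Gamma_z$ and its images under the powers of $M^{-1}\Omega_vM^{-1}\Omega_u$ span $\mathbb R^n$. This fails, for example, if the goods split into two unrelated markets and the instrument reaches only one of them. Our main theorem shows that such failures are exceptional, and gives the exact number of instruments required.

**Theorem 2 (Order Condition).** *Suppose that Assumptions 1–2 hold, and let $k^*=\min\{n,\max(r,\,2r+1-j)\}$. If $k\ge k^*$, then $B$ is point identified at almost every parameter value. If $k<k^*$, then $B$ is locally unidentified at almost every parameter value.*

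The saving comes from combining the two restrictions. Symmetry alone corresponds to $r=n$, where $k^*=n$. To see that the covariance restriction does not suffice, take $r=j=0$ and $k<n$, and allow $C$ to be asymmetric. Choose $y\ne0$ with $y'\operatorname{Cov}(p,z)=0$, and set $B_t=B+tyy'$ and $u_t=q+B_tp$. The instruments remain valid. Since $\operatorname{Cov}(u,p)=\Omega_uM^{-1}$ is invertible, we can define $C_t'=\operatorname{Cov}(u_t,p)^{-1}\operatorname{Cov}(u_t,q)$ for small $t$. This choice makes the shocks uncorrelated again.

Theorem 2 also applies with the two sides of the market exchanged, which gives the requirement for the whole system.

**Corollary 1.** *If $r<n$, the smallest total number of instruments that generically identifies both $B$ and $C$ is $2r+1$. It is attained by $r+1$ shifters of one side of the market and $r$ of the other.*

Identification requires $r$ to be the actual number of common shocks. If $\operatorname{rank}E<r$ and $k<n$, the pair $(B_t,C)$ lies in $\Theta$ for small $t$. When $k\ge k^*$, such parameter values belong to the null set excluded in Theorem 2. However, $r$ can generically be read from the data.

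**Corollary 2.** *Let $j=0$ and $k\le n$. At almost every parameter value, $\operatorname{rank}(H'JH)=2\min\{r,\lfloor k/2\rfloor\}$.*

A researcher who knows only that $2r+1\le k\le n$ can therefore set $r$ equal to half the rank of $H'JH$ and apply (7). With $k\ge 2r+2$, the hypothesis of at most $r$ common shocks is also testable.

## 3 The Case of Uncorrelated Shocks and No Instruments

We now set $r=k=j=0$, so that $\Sigma$ is all the researcher has. Williamson's (1936) theorem states that for every positive definite $\Sigma$ there are a real matrix $S$ and a matrix $N=\operatorname{diag}(\nu_1,\dots,\nu_n)$, with $0<\nu_1\le\dots\le\nu_n$, such that

$$S'JS=SJS'=J,\qquad \Sigma=S\begin{bmatrix}N&0\\0&N\end{bmatrix}S'. \tag{9}$$

The eigenvalues of $A$ are $\pm\mathrm i\nu_1,\dots,\pm\mathrm i\nu_n$. Simon et al. (1999) give a short constructive proof. We assume that the $\nu_i$ are distinct, as they are for almost every $\Sigma$.

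Define complex $n\times n$ matrices $Q$ and $P$ by

$$S=\begin{bmatrix}\operatorname{Re}Q&\operatorname{Im}Q\\ \operatorname{Re}P&\operatorname{Im}P\end{bmatrix}.$$

For $\theta\in\mathbb R^n$, let $e^{\mathrm i\theta}$ be the vector with entries $e^{\mathrm i\theta_i}$. Split $Q\operatorname{diag}(e^{\mathrm i\theta})=Q_1+\mathrm iQ_2$ and $P\operatorname{diag}(e^{\mathrm i\theta})=P_1+\mathrm iP_2$ into real and imaginary parts, and set

$$B(\theta)=-Q_1P_1^{-1},\qquad C(\theta)=Q_2P_2^{-1}$$

whenever the inverses exist. Finally, for $\lambda\in\mathbb C^n$ define the real symmetric matrices

$$U(\lambda)=-\tfrac12\operatorname{Im}\big[P\operatorname{diag}(\lambda)P'\big],\qquad V(\lambda)=\tfrac12\operatorname{Im}\big[Q\operatorname{diag}(\lambda)Q'\big].$$

A prime denotes the transpose without conjugation. Both matrices are linear in the real and imaginary parts of $\lambda$. Hence

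$$\Lambda=\{\lambda\in\mathbb C^n:\ U(\lambda)\succ0,\ V(\lambda)\succ0\}$$

is an open convex cone.

**Theorem 3.** *Let $r=k=j=0$, and suppose that $\nu_1,\dots,\nu_n$ are distinct.*

*(i) The sharp identified set is $\Theta=\{(B(\theta),C(\theta)):e^{2\mathrm i\theta}\in\Lambda\}$.*

*(ii) If $\lambda\in\Lambda$, then no $\lambda_i$ is zero and $(\lambda_1/|\lambda_1|,\dots,\lambda_n/|\lambda_n|)\in\Lambda$. Hence $\Theta$ is nonempty if and only if $\Lambda$ is nonempty.*

*(iii) There is an open convex set $\Phi\subset\mathbb R^n$ that $\theta\mapsto(B(\theta),C(\theta))$ maps one-to-one onto $\Theta$.*

The $n(n+1)$ unknown slopes thus reduce to $n$ angles. Williamson's coordinates split the market into $n$ uncorrelated one-good problems, and $\theta_i$ selects a pair of demand and supply lines in the $i$th of them. Only the laws of demand and supply link these problems. By part (ii), the nonconvex constraints $|\lambda_i|=1$ can be ignored when checking whether the model fits, so this check is a semidefinite feasibility problem.

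The same coordinates describe the effects of policy. In a competitive market, a vector $\tau$ of unit taxes raises buyers' prices by $\Delta p=M^{-1}C\tau$. It creates a deadweight loss of $L=\tfrac12\tau'BM^{-1}C\tau$.

**Corollary 3.** *Under the conditions of Theorem 3, for every $\theta\in\Phi$ and $\lambda=e^{2\mathrm i\theta}$,*

$$\Delta p=\tfrac12\tau-\tfrac12\operatorname{Im}\big[P\operatorname{diag}(\lambda)Q'\big]\tau,\qquad L=\tfrac12\tau'V(\lambda)\tau .$$

*Consequently, for every $g\in\mathbb R^n$,*

$$\big|g'\Delta p-\tfrac12g'\tau\big|\le\tfrac12\sum_{i}|(P'g)_i|\,|(Q'\tau)_i|,\qquad L\le\tfrac14\sum_i|(Q'\tau)_i|^2 .$$

The sharp bounds are the infimum and supremum over $\Phi$ of the exact expressions. The closed-form bounds ignore the restriction $\theta\in\Phi$, so they may be wider.

With one good, every covariance matrix can be explained by uncorrelated shocks to a downward-sloping demand curve and an upward-sloping supply curve. This does not extend to two or more goods.

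**Proposition 2.** *Let $r=k=j=0$. If $n=1$, then $\Theta$ is nonempty for every $\Sigma$. If $n\ge2$, then $\Theta$ is empty for all $\Sigma$ in a nonempty open set.*

## 4 Prior Restrictions and Inference

### 4.1 Interval Restrictions

A researcher may be willing to bound the slopes as well as sign them. For a real symmetric matrix $D$, let $V_D$ be defined like $V$, with $Q+DP$ in place of $Q$.

**Proposition 3.** *Under the conditions of Theorem 3, let $B_0$ and $C_0$ be symmetric positive semidefinite. For $\theta\in\Phi$ and $\lambda=e^{2\mathrm i\theta}$,*

$$B(\theta)\succ B_0\iff V_{B_0}(\lambda)\succ0,\qquad C(\theta)\succ C_0\iff V_{-C_0}(\lambda)\succ0,$$

*and the same equivalences hold with $\prec$ throughout. Theorem 3 remains true if finitely many such restrictions are imposed on $\Theta$ and the matching inequalities are added to $\Lambda$.*

One semidefinite program therefore decides whether a collection of matrix bounds on demand and supply is compatible with the data.

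### 4.2 An Imperfect Instrument

Suppose next that the researcher has a scalar $z$ with unit variance that may be correlated with the demand shocks. Let $\rho^2$ be the population $R^2$ from regressing $z$ on $u$. Split $S^{-1}\operatorname{Cov}(x,z)$ into its halves $\alpha,\beta\in\mathbb R^n$, and put $\gamma=\alpha+\mathrm i\beta$.

**Proposition 4.** *Under the conditions of Theorem 3, the value of $\rho^2$ at $\theta\in\Phi$ is*

$$\rho^2(\theta)=\sum_i\big[\operatorname{Im}(e^{\mathrm i\theta_i}\gamma_i)\big]^2/\nu_i .$$

The sharp identified set under the restriction $\rho^2\le\varepsilon$ is therefore the image of $\{\theta\in\Phi:\rho^2(\theta)\le\varepsilon\}$. On this set, $|\sin(\theta_i+\arg\gamma_i)|\le\sqrt{\varepsilon\nu_i}/|\gamma_i|$ whenever $\gamma_i\ne0$. If no $\gamma_i$ vanishes, a single instrument constrains all $n$ angles, and at $\varepsilon=0$ it determines them.

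### 4.3 Estimation

Return to general $(r,k,j)$, and suppose that $\operatorname{rank}K=n$ in Theorem 1. Fix $r$ and the choice of columns in $H_1$. Then (7) is a smooth function of the covariances near their true values. With i.i.d. data and finite fourth moments, the delta method shows that the plug-in estimator is asymptotically normal at the parametric rate. Smoothness also implies that perturbing $E$, $\operatorname{Cov}(u,z)$ or $\operatorname{Cov}(v,w)$ by a small amount $\delta$ changes the estimand by $O(\delta)$.

These statements hold for fixed $n$. The matrix $K$ may be poorly conditioned when $n$ is large, so instruments beyond the minimum can still be valuable.

## 5 Numerical Examples

### 5.1 An Instrument That Moves Only One Price

Let $n=2$, $r=j=0$ and $k=1$. Suppose that

$$\operatorname{Var}(q)=\begin{bmatrix}6&-4\\-4&9\end{bmatrix},\qquad \operatorname{Cov}(q,p)=\begin{bmatrix}-1&1\\1&0\end{bmatrix},\qquad \operatorname{Var}(p)=2I,$$

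with $\operatorname{Cov}(p,z)=(1,0)'$ and $\operatorname{Cov}(q,z)=(-2,1)'$. The usual moment conditions give $B_{11}=2$ and $B_{21}=-1$. They say nothing about $B_{22}$, because the instrument is uncorrelated with the second price. Our recursion gives

$$Z=(1,0,2,-1)',\qquad AZ=(3,-1,-3,2)',\qquad A^2Z=(-10,7,-27,24)'.$$

Since $A^2Z\in\mathcal D$, we have $B(-10,7)'=(-27,24)'$. Hence $B_{22}=2$. The supply space is $A\mathcal D$, which yields $C=\operatorname{diag}(1,2)$.

### 5.2 A Covariance Matrix That Rejects the Model

Now suppose that there are no instruments and that

$$\operatorname{Var}(q)=2I,\qquad \operatorname{Cov}(q,p)=\begin{bmatrix}2&1\\-1&2\end{bmatrix},\qquad \operatorname{Var}(p)=4I .$$

Each good, taken alone, is consistent with Leamer's model. Jointly they are not: this is the matrix constructed in the proof of Proposition 2, with $(\nu_1,\nu_2)=(1,3)$. Neither it nor any sufficiently close matrix can be generated by symmetric positive definite slopes and uncorrelated shocks.

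## 6 Conclusion and Extensions

In a linear market with symmetric price effects, the number of instruments needed is governed by the number of shocks that demand and supply share. We have found this number exactly, given a formula for the demand matrix, and described what can be learned from uncorrelated shocks when there is no instrument. Our arguments rely on slopes that are constant across observations, and it would be useful to know how far they extend to nonlinear or heterogeneous demand. A second open direction is inference that remains reliable when $n$ is large or $K$ is nearly rank deficient.

## Appendix: Proofs

**Proof of Lemma 1.** Take any symmetric positive definite $B$ and $C$, and set $u=q+Bp$ and $v=q-Cp$. Then $p=M^{-1}(u-v)$ and $q=CM^{-1}u+BM^{-1}v$. The map from $x$ to $(u,v)$ is thus invertible, so Assumption 1(ii) holds. Moreover,

$$Jx=s(M^{-1}u)-d(M^{-1}v).$$

Taking covariances with $d(y)'x=y'u$ and with $s(y)'x=y'v$ gives (6). Taking covariances with $z$ gives

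$$Z=s\big(M^{-1}\operatorname{Cov}(u,z)\big)-d(M^{-1}\Gamma_z).$$

Since $\mathbb R^{2n}=\mathcal D\oplus\mathcal S$, we have $\operatorname{col}Z\subseteq\mathcal D$ if and only if $\operatorname{Cov}(u,z)=0$. The argument for $W$ is the same. Finally, (6) shows that $A\mathcal D\cap\mathcal S=A\,d(\ker E')$, which has dimension $n-\operatorname{rank}E$. ∎

**Proof of Proposition 1.** Define

$$\mathcal N=A\mathcal D+\operatorname{col}W,\qquad \mathcal I=\mathcal N\cap\mathcal S .$$

The space $\mathcal I$ is isotropic, and it contains both $A\mathcal D\cap\mathcal S$ and $\operatorname{col}W$. By Lemma 1 it has codimension at most $r$ in $\mathcal N$. In a basis of $\mathcal N$ that extends a basis of $\mathcal I$, the matrix of $\omega$ vanishes outside at most $r$ rows and $r$ columns. Hence

$$\operatorname{rank}(\omega|_{\mathcal N})\le2r. \tag{A.1}$$

The result follows because $\operatorname{col}H\subseteq\mathcal N$. ∎

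**Proof of Theorem 1(i).** Let $\mathcal H=\operatorname{col}H_1$. The form $\omega$ is nondegenerate on $\mathcal H$, so $\mathbb R^{2n}=\mathcal H\oplus\mathcal H^\perp$. The matrix $\Pi$ is the projection onto $\mathcal H^\perp$ along $\mathcal H$. It follows that $\omega(\Pi a,b)=\omega(\Pi a,\Pi b)=\omega(a,\Pi b)$. Combining this with (5),

$$\omega(Ta,b)=\omega(a,Tb). \tag{A.2}$$

Take any $(B,C)\in\Theta$, define $\mathcal N$ as above, and let $\mathcal R=\Pi\mathcal N$. Since $\mathcal H\subseteq\mathcal N$, we have $\mathcal N=\mathcal H\oplus\mathcal R$, and the two summands are $\omega$-orthogonal. Thus

$$\operatorname{rank}(\omega|_{\mathcal N})=2r+\operatorname{rank}(\omega|_{\mathcal R}).$$

By (A.1), $\mathcal R$ is isotropic. Therefore

$$\mathcal R\subseteq\mathcal N^\perp. \tag{A.3}$$

For $a\in\mathcal D$ and $b\in\mathcal R$, equations (5) and (A.3) give $\omega(a,Ab)=-\omega(Aa,b)=0$. Hence $A\mathcal R\subseteq\mathcal D^\perp=\mathcal D$. In other words, $T\mathcal D\subseteq\mathcal D$ and $\operatorname{col}(A\Pi W)\subseteq\mathcal D$.

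Since $\operatorname{col}Z\subseteq\mathcal D$ as well, we obtain $\operatorname{col}K\subseteq\mathcal D$. This is the statement $K_2=BK_1$. It implies $\operatorname{rank}K_1=\operatorname{rank}K$, and (7) follows when this rank is $n$. ∎

**Proof of Theorem 1(ii).** If $j=0$ or $r=0$, then $\mathcal N=A\mathcal D$ by Lemma 1, so (8) holds. In general, assume (8) and let $\mathcal D,\mathcal S,\mathcal N,\mathcal I,\mathcal R$ refer to the true pair. We construct a continuous curve $(B_t,C_t)$ in $\Theta$ through this pair, with $B_t\ne B$ for small $t\ne0$.

*Step 1: moving the demand space.* By the Cayley–Hamilton theorem for $T|_{\mathcal D}$, the space $\operatorname{col}K$ is $T$-invariant. It is a proper subspace of $\mathcal D$. Let $\mathcal V$ be a maximal proper $T$-invariant subspace of $\mathcal D$ that contains it, and let $m=n-\dim\mathcal V\ge1$.

Choose $a\in\mathcal D\setminus\mathcal V$. By maximality, $\mathcal V$ and the vectors $T^ia$ span $\mathcal D$. Hence $a,Ta,\dots,T^{m-1}a$ are independent modulo $\mathcal V$. Since $\dim\mathcal V^\perp=n+m$, we can also choose $b\in\mathcal V^\perp\setminus\mathcal D$. Define

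$$a_t=a+tb,\qquad \mathcal D_t=\mathcal V+\operatorname{span}\{T^ia_t:i\ge0\}.$$

By (A.2), $\mathcal V^\perp$ is $T$-invariant, so it contains every $T^ia_t$. Also by (A.2), $\omega(c,T^hc)=\omega(T^hc,c)=-\omega(c,T^hc)$ for every vector $c$ and every $h\ge0$. Thus

$$\omega(T^ia_t,T^la_t)=\omega(a_t,T^{i+l}a_t)=0 .$$

It follows that $\mathcal D_t$ is isotropic and has dimension at most $n$. For small $t$, the vectors $a_t,\dots,T^{m-1}a_t$ remain independent modulo $\mathcal V$. Hence $\mathcal D_t$ is Lagrangian and continuous in $t$, with $\mathcal D_0=\mathcal D$. It is $T$-invariant, contains $\operatorname{col}K$, and differs from $\mathcal D$ when $t\neq0$.

*Step 2: moving $\mathcal R$.* Let $\mathcal N_t=A\mathcal D_t+\operatorname{col}W$ and $\mathcal R_t=\Pi\mathcal N_t$. Since $\operatorname{col}Z\subseteq\mathcal D_t$, we have $\mathcal H\subseteq\mathcal N_t$ and $\mathcal N_t=\mathcal H\oplus\mathcal R_t$. For $b_1,b_2\in\mathcal D_t$ and $c_1,c_2\in\operatorname{col}W$,

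$$\omega(\Pi Ab_1,\Pi Ab_2)=-\omega(b_1,Tb_2)=0,\qquad \omega(\Pi Ab_1,\Pi c_1)=-\omega(b_1,A\Pi c_1)=0,$$

because $Tb_2$ and $A\Pi c_1$ lie in $\mathcal D_t$. In addition $\omega(\Pi c_1,\Pi c_2)=0$, because both vectors lie in $\mathcal R$. Thus $\mathcal R_t$ is an isotropic subspace of $\mathcal H^\perp$, and $\dim\mathcal R_t\le n-r$.

We also have $\dim\mathcal R_t=\dim\mathcal N_t-2r\le n+j-2r$. By (8), the smaller of these two bounds is attained at $t=0$. Rank is lower semicontinuous, so $\dim\mathcal R_t$ is constant for small $t$. Therefore $\mathcal R_t$ is continuous in $t$.

*Step 3: moving $\mathcal I$.* Let $\mathcal L=(I-\Pi)\mathcal I\subseteq\mathcal H$. By (A.3) and the isotropy of $\mathcal I$, the space $\mathcal L$ is isotropic, so $\dim\mathcal L\le r$. On the other hand, $\mathcal I\subseteq\mathcal L\oplus\mathcal R$ and $\dim\mathcal I\ge\dim\mathcal N-r=\dim\mathcal R+r$. Hence $\dim\mathcal L=r$ and $\mathcal I=\mathcal L\oplus\mathcal R$.

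Set $\mathcal I_t=\mathcal L\oplus\mathcal R_t$. This space is isotropic and continuous in $t$, with $\mathcal I_0=\mathcal I$. It contains each $c\in\operatorname{col}W$, since $(I-\Pi)c\in\mathcal L$ and $\Pi c\in\mathcal R_t$. It has codimension $r$ in $\mathcal N_t$, so

$$\dim(A\mathcal D_t\cap\mathcal I_t)\ge n-r .$$

*Step 4: moving the supply space.* Choose a basis $f_1,\dots,f_n$ of $\mathcal S$ whose first $h$ elements span $\mathcal I$. Since $\mathcal D$ and $\mathcal S$ are complementary Lagrangians, there is a basis $g_1,\dots,g_n$ of $\mathcal D$ with $\omega(f_i,g_l)=\delta_{il}$. The space

$$\mathcal U=\operatorname{span}(g_1,\dots,g_h,f_{h+1},\dots,f_n)$$

is Lagrangian, and $\mathcal U\cap\mathcal I_t=\{0\}$ for small $t$. Hence $\mathcal U\cap\mathcal I_t^\perp=(\mathcal U+\mathcal I_t)^\perp$ has dimension $n-h$ and is continuous in $t$. At $t=0$ it equals $\operatorname{span}(f_{h+1},\dots,f_n)$. Therefore

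$$\mathcal S_t=\mathcal I_t\oplus(\mathcal U\cap\mathcal I_t^\perp)$$

is a continuous family of Lagrangians with $\mathcal S_0=\mathcal S$.

For small $t$, the spaces $\mathcal D_t$ and $\mathcal S_t$ are the graphs of matrices $B_t$ and $-C_t$ close to $B$ and $-C$. Both $B_t$ and $C_t$ are symmetric by isotropy and positive definite by continuity. Steps 1 and 3 verify the conditions of Lemma 1, so $(B_t,C_t)\in\Theta$. ∎

The next lemma supplies the parameter values that we use to establish genericity.

**Lemma A.1.** *Let $0\le h\le r$ and $m=2r-h\le n$. There is a parameter value with $m$ supply shifters and $h$ demand shifters at which $H'JH$ is nonsingular and $\dim(A\mathcal D+\operatorname{col}W)=n+h$. If $m<n$, one further instrument of either type can be added so that $\operatorname{rank}K=n$, where $H_1$ consists of the original $2r$ columns.*

**Proof.** Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$. Take $B=C=I/2$, $\Omega_u=I$, $\Omega_v=\operatorname{diag}(1,2,\dots,n)$, and

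$$E=\tfrac12\sum_{i=1}^he_ie_i'+\tfrac12\sum_{i=1}^{r-h}e_{h+i}e_{r+i}' .$$

The matrix $E$ has rank $r$ and operator norm at most $1/2$, so Assumptions 1(ii) and 2 hold. Let $\Gamma_z=-[e_1,\dots,e_m]$ and $\Gamma_w=[e_1,\dots,e_h]$. The columns of $H$ are then $A\,d(e_i)$ for $i\le m$ and $s(e_i)$ for $i\le h$.

Here $M=I$, so (6) gives $A\,d(y)=s(y)-d(E'y)$. By (4),

$$\omega\big(A\,d(y),A\,d(\tilde y)\big)=y'(E-E')\tilde y,\qquad \omega\big(A\,d(y),s(\tilde y)\big)=y'E\tilde y .$$

Thus $\omega$ pairs $A\,d(e_i)$ with $s(e_i)$ for $i\le h$, and $A\,d(e_{h+i})$ with $A\,d(e_{r+i})$ for $i\le r-h$. It vanishes on all other pairs of columns. Hence $H'JH$ is nonsingular.

If $A\,d(y)\in\operatorname{col}W$, then $y\in\operatorname{span}(e_1,\dots,e_h)$ and $E'y=0$. But $E'y=y/2$ for such $y$, so $y=0$. This proves the dimension claim.

Now let $m<n$ and take $y\in\operatorname{span}(e_{m+1},\dots,e_n)$. Then $s(y)\in\mathcal H^\perp$, $A\,d(y)=s(y)$, and $A\,s(y)=-d(\Omega_vy)$. It follows that

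$$T\,d(y)=A\Pi\,s(y)=-d(\Omega_vy).$$

Add an instrument whose column in $\Gamma_z$ or $\Gamma_w$ is $g=e_{m+1}+\dots+e_n$. Then $\operatorname{col}K$ contains $d(\Omega_v^ig)$ for $n$ consecutive values of $i$. The diagonal entries of $\Omega_v$ are distinct and nonzero, so by Vandermonde's determinant these vectors span the same space as $d(e_{m+1}),\dots,d(e_n)$. The columns of $Z$ supply $d(e_1),\dots,d(e_m)$. ∎

**Proof of Theorem 2.** We use two observations.

First, dropping an instrument can only enlarge $\Theta$. The columns of $\Gamma_z$ and $\Gamma_w$ vary freely, so Fubini's theorem applies. It shows that generic identification persists when instruments are added, and that generic local non-identification persists when they are dropped.

Second, the entries of $A$, $Z$ and $W$ are rational functions of the parameter. For a fixed choice of the columns in $H_1$, so are the entries of $K$. A minor that is nonzero at one parameter value is therefore nonzero almost everywhere.

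*Sufficiency.* If $k\ge n$, then $Z=-d(M^{-1}\Gamma_z)$ has rank $n$ almost everywhere. By Lemma 1, every pair in $\Theta$ then has demand space $\operatorname{col}Z$.

Otherwise, $k\ge k^*$ means that $r\le k<n$ and $k+j\ge2r+1$. Drop demand shifters, and then supply shifters if necessary, until $k+j=2r+1$. We still have $r\le k<n$, and so $j\le r+1$.

- If $j\le r$, apply Lemma A.1 with $h=j$, $m=k-1$ and one further supply shifter.
- If $j=r+1$, apply it with $h=m=r=k$ and one further demand shifter.

In both cases $m<n$. Hence, almost everywhere, $H_1'JH_1$ is nonsingular and $K$ has a nonzero minor of order $n$. At such points Proposition 1 gives $\operatorname{rank}(H'JH)=2r$, and Theorem 1(i) shows that $B$ is point identified.

*Necessity.* If $k<k^*$, then $k<n$, and either $k<r$ or $k+j\le2r$.

Suppose first that $k<r$. Choose an $r$-dimensional subspace of $\mathbb R^n$ that contains $\operatorname{col}E$. It contains some $y\ne0$ with $y'\operatorname{Cov}(p,z)=0$, since this imposes only $k$ linear conditions. Replacing $B$ by $B+tyy'$ changes $u$ to $u_t=u+tyy'p$. Then $\operatorname{Cov}(u_t,z)=0$, and the columns of $\operatorname{Cov}(u_t,v)$ remain in the chosen subspace. Thus $(B+tyy',C)\in\Theta$ for small $t$.

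Suppose instead that $r\le k<n$ and $k+j\le2r$. By the first observation it is enough to treat $j=2r-k$, which is at most $r$. Apply Lemma A.1 with $h=j$ and $m=k$. It shows that, almost everywhere, $H'JH$ is nonsingular and (8) holds. At such points $H_1=H$, so $\Pi AZ=0$ and $\Pi W=0$. Hence $\operatorname{col}K=\operatorname{col}Z$, which has dimension at most $k<n$. Theorem 1(ii) completes the proof. ∎

**Proof of Corollary 1.** Replacing $p$ by $-p$ exchanges the roles of demand and supply. By Theorem 2, $C$ is generically identified if and only if $j\ge\min\{n,\max(r,2r+1-k)\}$. Both conditions hold at $(k,j)=(r+1,r)$ and at $(r,r+1)$. If $k+j\le2r$, they require $k\ge n$ and $j\ge n$, which is impossible when $r<n$. ∎

**Proof of Corollary 2.** Let $\tilde r=\min\{r,\lfloor k/2\rfloor\}$. The rank is at most $2\tilde r$, by Proposition 1 and because a skew-symmetric matrix has even rank. Apply Lemma A.1 with $\tilde r$ in place of $r$ and $h=0$, and add $k-2\tilde r$ arbitrary supply shifters. This gives a parameter value at which a minor of order $2\tilde r$ is nonzero. That minor is then nonzero almost everywhere. ∎

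**Proof of Theorem 3.** Write $\tilde N=\operatorname{diag}(N,N)$. Call the span of the $i$th and $(n+i)$th coordinate vectors the $i$th *plane*. The matrix

$$S_\theta=\begin{bmatrix}Q_1&Q_2\\P_1&P_2\end{bmatrix}$$

equals $S$ times a matrix that rotates each plane. In the $i$th plane this rotation has columns $(\cos\theta_i,-\sin\theta_i)'$ and $(\sin\theta_i,\cos\theta_i)'$. Hence $S_\theta$ also satisfies (9). Written in blocks, $S_\theta'JS_\theta=S_\theta JS_\theta'=J$ says that $Q_1'P_1$, $Q_2'P_2$, $P_1P_2'$ and $Q_1Q_2'$ are symmetric, and that

$$Q_1'P_2-P_1'Q_2=I,\qquad P_2Q_1'-P_1Q_2'=I. \tag{A.4}$$

In particular, for every $\theta$,

$$U(e^{2\mathrm i\theta})=-P_1P_2',\qquad V(e^{2\mathrm i\theta})=Q_1Q_2'. \tag{A.5}$$

Suppose that $P_1$ and $P_2$ are invertible. Then $B=B(\theta)$ and $C=C(\theta)$ are symmetric, and (A.4) gives $P_1'MP_2=-I$. It follows that

$$M^{-1}=-P_1P_2',\qquad M^{-1}C=-P_1Q_2',\qquad BM^{-1}C=Q_1Q_2'. \tag{A.6}$$

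*Part (i).* Let $(B,C)\in\Theta$. Define the Lagrangian spaces

$$\mathcal D^*=J^{-1}\mathcal D=\{(-By,y):y\in\mathbb R^n\},\qquad \mathcal S^*=J^{-1}\mathcal S=\{(Cy,y):y\in\mathbb R^n\}.$$

Since $E=0$, equation (6) shows that $A$ exchanges $\mathcal D$ and $\mathcal S$. Hence $\Sigma J$ exchanges $\mathcal D^*$ and $\mathcal S^*$. By (9), $S^{-1}\Sigma JS=\tilde NJ$, and $(\tilde NJ)^2=-\tilde N^2$. The Lagrangian space $S^{-1}\mathcal D^*$ is therefore invariant under $\tilde N^2$.

Because the $\nu_i$ are distinct, the eigenspaces of $\tilde N^2$ are the $n$ planes. So $S^{-1}\mathcal D^*$ is the direct sum of its intersections with them. Isotropy allows each intersection to have dimension at most one, and the dimensions sum to $n$. Each intersection is thus a line, spanned by $(\cos\theta_i,-\sin\theta_i)'$ for some $\theta_i$ that is unique modulo $\pi$.

The map $\tilde NJ$ sends this line to the one spanned by $(\sin\theta_i,\cos\theta_i)'$. Consequently the first $n$ columns of $S_\theta$ span $\mathcal D^*$, and the last $n$ span $\mathcal S^*$. It follows that $P_1$ and $P_2$ are invertible and that $(B,C)=(B(\theta),C(\theta))$. Both $M^{-1}$ and $BM^{-1}C=(B^{-1}+C^{-1})^{-1}$ are positive definite. By (A.5)–(A.6), $e^{2\mathrm i\theta}\in\Lambda$.

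Conversely, let $e^{2\mathrm i\theta}\in\Lambda$. By (A.5), $P_1$ and $P_2$ are invertible. By (A.6), the symmetric matrices $B=B(\theta)$ and $C=C(\theta)$ satisfy $M\succ0$ and $BM^{-1}C\succ0$. With $X=M^{-1/2}BM^{-1/2}$, the second inequality reads $X(I-X)\succ0$. The eigenvalues of $X$ therefore lie in $(0,1)$, so $B\succ0$ and $C\succ0$.

Let $\xi$ and $\eta$ be the two halves of $S_\theta^{-1}x$. They are uncorrelated, and each has covariance matrix $N$. Substituting $q=Q_1\xi+Q_2\eta$ and $p=P_1\xi+P_2\eta$ gives

$$u=MP_2\eta,\qquad v=-MP_1\xi. \tag{A.7}$$

Hence $E=0$ and $(B,C)\in\Theta$.

*Part (ii).* Let $\lambda\in\Lambda$. Write $\lambda_i=|\lambda_i|e^{2\mathrm i\theta_i}$ and $R=\operatorname{diag}(|\lambda_1|,\dots,|\lambda_n|)$. Then

$$2U(\lambda)=-(P_1RP_2'+P_2RP_1')\succ0 .$$

A matrix with definite symmetric part is invertible. So $P_1$, $R$ and $P_2$ are invertible, and no $\lambda_i$ is zero.

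The matrix $Y=-P_1^{-1}P_2$ is symmetric because $P_1P_2'$ is. Multiplying the display by $P_1^{-1}$ on the left and its transpose on the right gives $RY+YR\succ0$. If $Yy=\mu y$ with $y\ne0$, then $2\mu\,y'Ry>0$, so $\mu>0$. Thus $Y\succ0$, and

$$U(e^{2\mathrm i\theta})=P_1YP_1'\succ0 .$$

The same argument with $Y=Q_1^{-1}Q_2$ gives $V(e^{2\mathrm i\theta})\succ0$. Hence $e^{2\mathrm i\theta}\in\Lambda$. The final claim now follows from part (i).

*Part (iii).* If $\Lambda$ is empty, take $\Phi$ to be empty. Otherwise, the projection of $\Lambda$ onto its $i$th coordinate is an open convex subset of $\mathbb C$ that omits zero. It therefore lies in an open half-plane $\{te^{2\mathrm i\phi}:t>0,\ \phi\in I_i\}$, where $I_i$ is an open interval of length $\pi/2$. Define

$$\Phi=\{\theta\in I_1\times\dots\times I_n:\ e^{2\mathrm i\theta}\in\Lambda\}.$$

This set is open. It maps one-to-one onto $\Theta$, because the proof of part (i) shows that a pair determines each $\theta_i$ modulo $\pi$.

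If $\theta,\tilde\theta\in\Phi$, the convex cone $\Lambda$ contains the vector with entries

$$e^{2\mathrm i\theta_i}+e^{2\mathrm i\tilde\theta_i}=2\cos(\theta_i-\tilde\theta_i)\,e^{\mathrm i(\theta_i+\tilde\theta_i)}.$$

Each cosine is positive, so part (ii) gives $(\theta+\tilde\theta)/2\in\Phi$. An open set that is closed under midpoints is convex. ∎

**Proof of Corollary 3.** By (A.4),

$$\operatorname{Im}[P\operatorname{diag}(\lambda)Q']=P_1Q_2'+P_2Q_1'=2P_1Q_2'+I .$$

The two formulas follow from this identity and (A.5)–(A.6). The bounds follow from the triangle inequality and $|\lambda_i|=1$. ∎

**Proof of Proposition 2.** For $n=1$, take $B=C=[\operatorname{Var}(q)/\operatorname{Var}(p)]^{1/2}$.

For $n\ge2$, let

$$Q=\operatorname{diag}\left(\frac1{\sqrt2}\begin{bmatrix}1&1\\ \mathrm i&-\mathrm i\end{bmatrix},\ I_{n-2}\right),\qquad P=(1+\mathrm i)Q .$$

Since $Q$ is unitary, $Q\bar Q'$ and $P\bar P'$ are real and $\operatorname{Im}(Q\bar P')=-I$. These identities say that the associated matrix $S$ satisfies $SJS'=J$, and hence also $S'JS=J$. Choose any $0<\nu_1<\dots<\nu_n$ and define $\Sigma$ by (9).

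The leading $2\times2$ block of $Q\operatorname{diag}(\lambda)Q'$ is

$$X=\frac12\begin{bmatrix}\lambda_1+\lambda_2&\mathrm i(\lambda_1-\lambda_2)\\ \mathrm i(\lambda_1-\lambda_2)&-\lambda_1-\lambda_2\end{bmatrix}.$$

The leading blocks of $U(\lambda)$ and $V(\lambda)$ are $-\operatorname{Re}X$ and $\tfrac12\operatorname{Im}X$. Both have trace zero. If both are positive semidefinite, then $X=0$ and $\lambda_1=\lambda_2=0$. Hence no $\theta$ satisfies

$$U(e^{2\mathrm i\theta})\succeq0\quad\text{and}\quad V(e^{2\mathrm i\theta})\succeq0. \tag{A.8}$$

Suppose that $\Sigma_l\to\Sigma$ and that each $\Sigma_l$ has a nonempty identified set. By continuity of eigenvalues, $N_l\to N$, so Theorem 3 applies for large $l$. It yields a matrix $S_l$ that satisfies (9) for $\Sigma_l$ and whose blocks obey $-P_1P_2'\succ0$ and $Q_1Q_2'\succ0$.

The $S_l$ are bounded, because $S_l\tilde N_lS_l'=\Sigma_l$ and $\tilde N_l\to\tilde N\succ0$. A subsequence therefore converges to some $\tilde S$ that satisfies (9) for $\Sigma$. The matrix $O=S^{-1}\tilde S$ obeys $O\tilde NO'=\tilde N$ and $O'J=JO^{-1}$, so

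$$O\tilde NJO^{-1}=O\tilde NO'J=\tilde NJ .$$

Thus $O$ commutes with $\tilde N^2$ and preserves each plane. On each plane it is orthogonal with determinant one, so $\tilde S=S_\theta$ for some $\theta$. By (A.5) this $\theta$ satisfies (A.8), a contradiction. The identified set is therefore empty throughout a neighborhood of $\Sigma$. ∎

**Proof of Proposition 3.** For symmetric $D$, the matrix $\left[\begin{smallmatrix}I&D\\0&I\end{smallmatrix}\right]$ preserves $\omega$, and hence so does its product with $S_\theta$. It follows that $(Q_1+DP_1)(Q_2+DP_2)'$ is symmetric for every $\theta$, and so equals $V_D(e^{2\mathrm i\theta})$.

For $\theta\in\Phi$ we have $Q_1+DP_1=-(B-D)P_1$ and $Q_2+DP_2=(C+D)P_2$. By (A.6),

$$V_D(e^{2\mathrm i\theta})=(B-D)M^{-1}(C+D)=M^{1/2}X(I-X)M^{1/2},$$

where $X=M^{-1/2}(B-D)M^{-1/2}$.

If $D=B_0$, then $I-X\succ0$. So $X(I-X)$ is positive or negative definite exactly when $B-B_0$ is. If $D=-C_0$, then $X\succ0$. So $X(I-X)$ is positive or negative definite exactly when $C-C_0$ is. This proves the equivalences, and with them the restricted version of Theorem 3(i).

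The proof of Theorem 3(ii) treats each inequality separately and uses only the symmetry noted above. It therefore applies to $\pm V_D$. The proof of part (iii) is unchanged. ∎

**Proof of Proposition 4.** By (A.7), $u$ is an invertible linear function of $\eta$, and $\operatorname{Var}(\eta)=N$. Hence $\rho^2=\sum_i\operatorname{Cov}(\eta_i,z)^2/\nu_i$. Inverting the rotation in the $i$th plane gives

$$\operatorname{Cov}(\eta_i,z)=\alpha_i\sin\theta_i+\beta_i\cos\theta_i=\operatorname{Im}(e^{\mathrm i\theta_i}\gamma_i).\qquad∎$$
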